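\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cs}{C^{\mathrm{sym}}}
\newcommand{\dv}{\operatorname{div}}

\title[Invariant covariant Hamiltonians]
{Classification of Diffeomorphism-invariant Covariant Hamiltonians
of a Metric and a Linear Connection in Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$, $C$ and $\Cs$ be the bundles of pseudo-Riemannian metrics of a fixed
signature, of linear connections, and of symmetric linear connections on a
manifold $N$. For $E=M\times_NC$, $M\times_N\Cs$ or $M$, and for every order
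$r$, we determine all Ehresmann connections on $J^{r-1}E$ for which every
diffeomorphism-invariant Lagrangian density on $J^rE$ has an invariant covariant
Hamiltonian. The property is decided by $r$ explicit Lagrangians, and the
solutions are classified by equivariant maps between spaces of tensors. In orders
one and two, the sufficient conditions of Mu\~noz Masqu\'e and Rosado Mar\'{\i}a
are thus replaced by necessary and sufficient ones. We also show that their
conditions on $M\times_NC$ have no solution when $\dim N\geq3$, and we correct
them. The Palatini and Einstein-Hilbert Lagrangians are treated as examples.
\end{abstract}

\maketitle

\section{Introduction}

The energy $\dot q^i\partial L/\partial\dot q^i-L$ of a mechanical system
presupposes a rule saying which motions are at rest. On a fibred manifold with no
preferred trivialization, such a rule is an Ehresmann connection. In field theory
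the same device produces the covariant Hamiltonian of a Lagrangian density; see
\cite{MSh}.

Let $p\colon E\to N$ be a fibred manifold, with fibred coordinates
$(x^i,y^\alpha)$. An Ehresmann connection is a projection
$\gamma=(dy^\alpha+\gamma^\alpha_idx^i)\otimes\partial/\partial y^\alpha$
of $TE$ onto the vertical bundle $V(p)$. It assigns to a density
$\Lambda=L\,dx^1\wedge\cdots\wedge dx^n$ on $J^1E$ the covariant Hamiltonian
\[
\Lambda^\gamma=\Bigl((\gamma_i^\alpha+y_i^\alpha)
\frac{\partial L}{\partial y_i^\alpha}-L\Bigr)dx^1\wedge\cdots\wedge dx^n .
\]
For a density on $J^rE$ one takes a connection $\gamma$ on $J^{r-1}E\to N$ and
sets
\begin{equation}\label{Ham}
\Lambda^\gamma=(\gamma-\theta^r)\wedge\omega_\Lambda-\Lambda ,
\end{equation}
where $\theta^r$ is the structure form of $J^rE$, $\omega_\Lambda$ is the Legendre
form, and pull-backs are omitted. The Legendre form is canonical for $r\leq2$. For
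$r\geq3$ it depends on an auxiliary linear connection, for which we take the
Levi-Civita connection of the metric field (see \S\ref{position}).

A symmetry of $\Lambda$ need not be a symmetry of $\Lambda^\gamma$, and one wants
to know for which $\gamma$ the symmetries survive. This question has been studied
for gauge theories in \cite{FGM}, and for bundles of principal connections and of
linear frames in \cite{MR08}. We consider it for the fields of General Relativity.

Throughout, $N$ is connected and oriented, and $n=\dim N\geq2$. We write $M$ for
the bundle of metrics of signature $(n^+,n^-)$, $C$ for the bundle of linear
connections, and $\Cs$ for that of the symmetric ones. The letter $E$ stands for
one of
\[
M\times_NC,\qquad M\times_N\Cs,\qquad M .
\]
We assume $r\geq1$, and $r\geq2$ if $E=M$, since the invariant functions on $J^1M$
are constant. The problem is the following.

\begin{description}
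\item[(P$_r$)] Find all Ehresmann connections $\gamma$ on $J^{r-1}E\to N$ such
that $\Lambda^\gamma$ is invariant under diffeomorphisms whenever the density
$\Lambda$ on $J^rE$ is.
\end{description}

The closest earlier work is that of Mu\~noz Masqu\'e and Rosado Mar\'{\i}a
\cite{MR}. They restate (P$_1$) as a condition on Lie brackets, and prove that two
geometric conditions, $(C_M)$ and $(C_C)$, are sufficient for it
\cite[Theorem 3.6]{MR}. From these conditions they obtain solutions of (P$_2$) on
$M$ \cite[Theorem 4.5]{MR}. They do not determine the remaining solutions, nor
consider higher orders, and we know of no later work that does.

Below, (P$_r$) is solved for the three bundles, in every order, dimension and
signature. To each $\gamma$ we attach a tensor $\Delta^\gamma$ on $J^{r-1}E$, its
\emph{defect}. Theorem \ref{main} states that $\gamma$ is a solution if and only
if its defect is invariant. It also states that all invariant defects occur, that
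the defect is exactly the part of $\gamma$ detected by invariant Lagrangians, and
that it is enough to test the first $r$ powers of one Lagrangian. The main step is
to compute the linear span of the momenta of invariant Lagrangians (Propositions
\ref{constraints} and \ref{span}).

In low orders the answer is explicit. For (P$_1$) on $M\times_NC$ the solutions
depend on arbitrary equivariant functions of the torsion (Theorem \ref{first}).
The same description shows that $(C_C)$ contradicts the first Bianchi identity if
$n\geq3$. In those dimensions the class of connections on $M\times_NC$ considered
in \cite{MR} is therefore empty; Corollary \ref{repair} supplies the missing term.
For (P$_1$) on $M\times_N\Cs$ and for (P$_2$) on $M$, the solutions are classified
by one real constant $\kappa$, with a second constant in the former problem if
$n=2$ (Theorems \ref{firstsym} and \ref{second}). The classes of \cite{MR} on
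these two bundles are non-empty and have $\kappa=0$.

Two classical tools are used: normal tensors \cite{Thomas,Epstein,GN}, and
covariant integration by parts \cite{Kolar,FF}. No novelty is claimed for
Section \ref{inv} or for the construction of the Legendre form.

\section{Invariance under diffeomorphisms}\label{inv}

\subsection{Preliminaries}

\subsubsection{Jet-bundle notations}

A section of $E$ is a pair $s=(g,\Gamma)$, or a metric $s=g$. We refer to the
first two choices of $E$ as the \emph{product cases}. Each $E$ is open in an
affine bundle modelled on a tensor bundle $F$, namely
\[
S^2T^*N\oplus(\otimes^2T^*N\otimes TN),\qquad
S^2T^*N\oplus(S^2T^*N\otimes TN),\qquad S^2T^*N,
\]
respectively. For $k\geq1$, the bundle $J^kE\to J^{k-1}E$ is affine and modelled
on $F_k=S^kT^*N\otimes F$. We put $F_0=F$, and write $p^k\colon J^kE\to N$ for the
projection. Repeated indices are summed.

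Elements $u\in F_k$ and $P\in F_k^*$ over $x\in N$ are regarded as homogeneous
polynomials in $v\in T_xN$ and $\zeta\in T_x^*N$, with values in $F_x$ and
$F_x^*$:
\[
u(v)=\tfrac1{k!}u_{i_1\dots i_k}v^{i_1}\cdots v^{i_k},\qquad
P(\zeta)=P^{i_1\dots i_k}\zeta_{i_1}\cdots\zeta_{i_k}.
\]
The pairing $\langle P,u\rangle$ is full contraction. The contraction
$\iota_\xi P\in F_{k-1}^*$ with $\xi\in T^*_xN$ is $1/k$ times the derivative of
$P(\zeta)$ in the direction $\xi$. The annihilator of a subspace $Z$ is denoted by
$Z^0$.

\subsubsection{Two subbundles of $F_k$}

Let $k\geq1$. If $E=M$, we define
\begin{align*}
K_k&=\{(\partial_iu_j+\partial_ju_i): u_j\text{ homogeneous of degree }k+1\},\\
W_k&=\{h\in F_k: h_{ij}(v)v^j=0\}.
\end{align*}
In the product cases, we define
\begin{align*}
K_k&=\{(0,\partial_j\partial_lu^i): u^i\text{ homogeneous of degree }k+2\},\\
W_k&=\{(h,a)\in F_k: a^i_{jl}(v)v^jv^l=0\}.
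\end{align*}
We also put $W_0=\wedge^2T^*N\otimes TN$ if $E=M\times_NC$, and $W_0=0$ otherwise.
None of these bundles depends on a metric. Taking powers of linear forms for the
components of $u$, we find
\begin{equation}\label{ann}
K_k^0=
\begin{cases}
\{P: P^{ij}(\zeta)\zeta_j=0\}, & E=M,\\
\{(P,P'): P'^{\,jl}_i(\zeta)\zeta_j\zeta_l=0\}, & \text{in the product cases.}
\end{cases}
\end{equation}

\begin{lemma}\label{split}
For $k\geq1$ we have $F_k=W_k\oplus K_k$. This sum is orthogonal for the scalar
product induced by any metric $g_x$, and raising and lowering indices gives an
isomorphism $w\mapsto w^\flat$ of $W_k$ onto $K_k^0$.
\end{lemma}

\begin{proof}
The last assertion follows by comparing \eqref{ann} with the definition of $W_k$.
Thus $W_k=K_k^\perp$ for every metric, whatever its signature. Choosing a positive
definite one shows that the sum is direct.
\end{proof}

We write $\pi_k\colon F_k\to W_k$ for the projection along $K_k$.

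\subsection{$\mathrm{Diff}N$- and $\mathfrak X(N)$-invariance}

By a tensor bundle we mean the vector bundle $B\to N$ associated with a
representation $\mathbf B$ of $Gl(n,\mathbb R)$; boldface will always indicate the
standard fibre. Local diffeomorphisms $f$ of $N$ act on $J^kE$ and on $B$. A
smooth map $\phi\colon J^kE\to B$ over $N$ is called \emph{invariant} if
$\phi(f\cdot z)=f\cdot\phi(z)$ for all orientation-preserving $f$.

This is equivalent to the $\mathfrak X(N)$-invariance adopted in \cite{MR}, that
is, invariance under the lifts of all vector fields. Indeed, fix a $k$-jet $z_0$
at $0\in\mathbb R^n$. Invariance says that, for each such $z_0$, the function
$j_0^{k+2}f\mapsto f^{-1}\cdot\phi(f\cdot z_0)$ is constant on the bundle of
oriented $(k+2)$-frames of $N$. That bundle is connected, and the lifts of vector
fields span its tangent spaces. For orientation-reversing maps, see Remark
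\ref{O}.

Let $\mathbf v$ be the volume form of the metric. A density $\Lambda=\LL\mathbf v$
is invariant precisely when the function $\LL$ is, and we write
$\Lambda^\gamma=\LL^\gamma\mathbf v$. We put $G=SO(n^+,n^-)$.

\subsection{Normal tensors}

Given a section $s$ and a point $x$, take normal coordinates centred at $x$: those
of $\Gamma$ in the product cases, and those of $g$ if $E=M$. As is classical (see
\cite{Epstein,GN}), coordinates $v=(x^1,\dots,x^n)$ centred at $x$ are normal if
and only if, near the origin,
\begin{equation}\label{normal}
\Gamma^i_{jl}(v)v^jv^l=0,\qquad\text{respectively}\qquad
g_{ij}(v)v^j=g_{ij}(0)v^j .
\end{equation}
Two normal charts differ by a linear map. Hence, for $k\geq1$, the term of degree
$k$ in the Taylor expansion of $s$ is a tensor $\nu_k$, and it lies in $W_k$ by
\eqref{normal}. We let $\nu_0\in W_0$ be $\Gamma(0)$, which is half the torsion,
and we put $\nu_0=0$ if $E=M$.

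The next statement is a form of the classical reduction theorem. We include its
proof, which follows \cite{GN}.

\begin{proposition}\label{reduction}
The tensor $\nu_k$ defines an invariant map $\nu_k\colon J^kE\to W_k$, and the
following hold.
\begin{enumerate}
\item[(a)] Let $k\geq1$ and $z\in J^k_xE$. For $q\in K_k$, the jet $z+q$ is the
image of $z$ under a local diffeomorphism fixing $x$ and acting as the identity on
$T_xN$. For $u\in F_k$,
\[
\nu_k(z+u)=\nu_k(z)+\pi_ku .
\]
\item[(b)] The invariant maps $J^kE\to B$ are exactly the maps
$\Phi(\nu_0,\dots,\nu_k)$, where
$\Phi\colon\mathbf W_0\oplus\dots\oplus\mathbf W_k\to\mathbf B$ is smooth and
$G$-equivariant, and components are taken in any oriented $g_x$-orthonormal frame.
The map $\Phi$ is unique.
\end{enumerate}
\end{proposition}

\begin{proof}
Differentiating the geodesic equation shows that the $(k+2)$-jet of the
exponential map (its $(k+1)$-jet if $E=M$) is a smooth function of $j^k_xs$. The
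same is then true of $\nu_k$, and invariance is clear.

(a) Let $u^i$ be homogeneous of degree $k+2$ (of degree $k+1$ if $E=M$). The
pull-back by $x^i\mapsto x^i+u^i$ adds to each $k$-jet at $x$ the element
$(0,\partial_j\partial_lu^i)$; if $E=M$, it adds $\partial_iu_j+\partial_ju_i$,
where $u_j=g_{jl}(0)u^l$. This proves the first claim, and shows that $\nu_k$ is
unchanged by translations in $K_k$. If $w\in W_k$, then by \eqref{normal} a normal
chart for $s$ is also normal for the section $s+w(v)$. Hence
$\nu_k(z+w)=\nu_k(z)+w$.

(b) For $w=(w_0,\dots,w_k)$, let $s_w$ be the section near $0\in\mathbb R^n$
obtained by adding the polynomials $w_l$ to the standard flat metric and
connection. The standard chart is normal for $s_w$, so the normal tensors of $s_w$
are the $w_l$. An oriented normal chart, orthonormal at its centre, carries any
given jet to some $j_0^ks_w$, and changing the chart changes $w$ by an element of
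$G$. So an invariant map is determined by its values $\Phi(w)$ on the jets
$j^k_0s_w$, and $\Phi$ is smooth and equivariant. The converse is immediate.
\end{proof}

\section{Invariance of covariant Hamiltonians}

\subsection{Position of the problem}\label{position}

For a section $h$ of $F$, let $\nabla^{(k)}h\in F_k$ be its symmetrized $k$-th
covariant derivative with respect to the Levi-Civita connection of $g$. A vertical
vector at $j^k_xs$ has the form $\frac{d}{dt}|_0\,j^k_x(s+th)$. Sending it to
$(h,\nabla^{(1)}h,\dots,\nabla^{(k)}h)(x)$ gives an equivariant isomorphism of
vector bundles over $J^kE$,
\begin{equation}\label{vertical}
V(p^k)\cong F_0\oplus\dots\oplus F_k .
\end{equation}
It is the identity on the subbundle $F_k$ of vectors vertical over $J^{k-1}E$.

For $\LL\in C^\infty(J^rE)$, define $P_k=P_k(\LL)\colon J^rE\to F_k^*$ by
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_0\LL\bigl(j^r(s+th)\bigr)
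=\sum_{k=0}^r\langle P_k,\nabla^{(k)}h\rangle .
\end{equation}
The \emph{momenta} of $\LL$ are
\begin{equation}\label{momenta}
\omega_k=\sum_{l=0}^{r-k}(-1)^l\dv^lP_{k+l},\qquad1\leq k\leq r,
\end{equation}
where $(\dv P)^{i_2\dots i_k}=\nabla_{i_1}P^{i_1\dots i_k}$ is the Levi-Civita
divergence along a section. Together they form a map
$\omega(\LL)=(\omega_1,\dots,\omega_r)$ defined on $J^{2r-1}E$. It depends
linearly on $\LL$, and it is invariant if $\LL$ is.

The Legendre form $\omega_\Lambda$ sends the vertical vector $j^{r-1}h$ to
$\iota_Y\mathbf v$, where
\[
Y^i=\sum_{k=1}^r\langle\iota_{dx^i}\omega_k,\nabla^{(k-1)}h\rangle .
\]
This is the usual covariant integration by parts \cite{Kolar,FF}. The $\omega_k$
are symmetric and $\omega_k+\dv\omega_{k+1}=P_k$, so
\[
\dv Y=\langle\dv\omega_1,h\rangle+\sum_{k=1}^r\langle P_k,\nabla^{(k)}h\rangle .
\]
Thus $d(\iota_Y\mathbf v)$ differs from the variation of $\Lambda$ by a term
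containing no derivative of $h$. For $r\leq2$ this property determines an
expression $Y^i=a^ih+b^{ij}\partial_jh$ with $b^{ij}=b^{ji}$ uniquely. Hence, for
$r\leq 2$, \eqref{Ham} is the covariant Hamiltonian of \cite{MR}.

Let $\gamma$ be an Ehresmann connection on $J^{r-1}E\to N$. The form
$\gamma-\theta^r$ is horizontal, and its value at $j^r_xs$ is
\[
\gamma\circ(j^{r-1}s)_*\in T^*N\otimes V(p^{r-1})
\cong\bigoplus_{k=1}^rT^*N\otimes F_{k-1}.
\]
Let $\sigma_k^\gamma\in F_k$ be the symmetrization of its $k$-th component. Then
\eqref{Ham} reads
\begin{equation}\label{Ham2}
\LL^\gamma=\sum_{k=1}^r\langle\omega_k,\sigma_k^\gamma\rangle-\LL .
\end{equation}
Replacing $z\in J^rE$ by $z+u$, with $u\in F_r$, adds
$u\in T^*N\otimes F_{r-1}$ to the value of $\gamma-\theta^r$. Therefore
\begin{equation}\label{shift}
\sigma_r^\gamma(z+u)=\sigma_r^\gamma(z)+u,\qquad
\sigma_k^\gamma(z+u)=\sigma_k^\gamma(z)\quad(k<r).
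\end{equation}

\subsection{The defect of an Ehresmann connection}

For $1\leq k\leq r$ we define $Z_k\subset F_k$ by
\[
Z_k=\begin{cases}
K_r,&k=r,\\
S^{r+1}T^*N,&k=r-1\text{ and }E=M,\\
0,&\text{otherwise}.
\end{cases}
\]
Here $S^{r+1}T^*N$ denotes the totally symmetric tensors in
$S^{r-1}T^*N\otimes S^2T^*N$. Let
\[
\DD=\bigoplus_{k=1}^rF_k/Z_k,\qquad\text{so that}\qquad
\DD^*=\bigoplus_{k=1}^rZ_k^0 .
\]
The last summand of $\DD$ is identified with $W_r$. The \emph{defect} of $\gamma$
is
\begin{equation}\label{defect}
\Delta^\gamma=\bigl(-[\sigma_1^\gamma],\dots,-[\sigma_{r-1}^\gamma],\,
[\nu_r-\sigma_r^\gamma]\bigr),
\end{equation}
where brackets denote classes modulo $Z_k$. By \eqref{shift} and Proposition
\ref{reduction}(a), it descends to a map $\Delta^\gamma\colon J^{r-1}E\to\DD$.

\subsection{The momenta of invariant Lagrangians}

For a subspace $A\subset F_{k+1}^*$ over $x$, let $\partial A\subset F_k^*$ be the
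span of all $\iota_\xi P$ with $P\in A$ and $\xi\in T_x^*N$.

\begin{lemma}\label{algebra}
For $1\leq k<r$ we have $\partial Z_{k+1}^0=Z_k^0$.
\end{lemma}

\begin{proof}
Put $U=T_xN$. View $\mathcal A_k=S^kU\otimes S^2U$ as the space of polynomials
$P(\zeta,\eta)=P^{ij}(\zeta)\eta_i\eta_j$, and consider the $Gl(U)$-submodules
\[
\mathcal C_k=\{P:P^{ij}(\zeta)\zeta_j=0\}\subset
\mathcal B_k=\{P:P^{ij}(\zeta)\zeta_i\zeta_j=0\}\subset\mathcal A_k .
\]
We claim that, for $k\geq1$,
\begin{equation}\label{chain}
\partial\mathcal C_{k+1}=\mathcal B_k,\qquad
\partial\mathcal B_{k+1}=\mathcal A_k .
\end{equation}

Any vector-valued polynomial $P$, homogeneous of degree $k$ in $\zeta$, satisfies
\[
\sum_i\frac{\partial(\zeta_iP)}{\partial\zeta_i}=(n+k)P .
\]
This gives $\partial(S^{k+1}U\otimes H)=S^kU\otimes H$ for every vector space $H$.
Since multiplication by $\zeta_i$ preserves the conditions defining $\mathcal B$
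and $\mathcal C$, it also gives $\mathcal C_k\subset\partial\mathcal C_{k+1}$ and
$\mathcal B_k\subset\partial\mathcal B_{k+1}$. For $P\in\mathcal C_{k+1}$,
differentiating $P^{ij}\zeta_i\zeta_j=0$ in the direction $\xi$ yields
$(\partial_\xi P^{ij})\zeta_i\zeta_j=-2P^{ij}\xi_i\zeta_j=0$. Hence
\[
\mathcal C_k\subset\partial\mathcal C_{k+1}\subset\mathcal B_k
\subset\partial\mathcal B_{k+1}\subset\mathcal A_k .
\]

The module $\mathcal A_k/\mathcal B_k\cong S^{k+2}U$ is irreducible. The map
$P\mapsto P^{ij}\zeta_j$ embeds $\mathcal B_k/\mathcal C_k$ in the kernel of the
multiplication $S^{k+1}U\otimes U\to S^{k+2}U$. By Pieri's rule, this kernel is
the irreducible module of highest weight $(k+1,1)$; see \cite[Lecture 6]{FH}. So
\eqref{chain} will follow once the first and third inclusions above are shown to
be strict. Put $d=\zeta_1\eta_2-\zeta_2\eta_1$. Then
$\zeta_1^{k-1}d^2\in\mathcal C_{k+1}$ and $\zeta_1^k\eta_1d\in\mathcal B_{k+1}$,
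whereas
\[
\frac{\partial(\zeta_1^{k-1}d^2)}{\partial\zeta_2}
=-2\zeta_1^{k-1}\eta_1d\notin\mathcal C_k,\qquad
\frac{\partial(\zeta_1^k\eta_1d)}{\partial\zeta_2}
=-\zeta_1^k\eta_1^2\notin\mathcal B_k .
\]
This proves \eqref{chain}.

If $E=M$, then $Z_r^0=\mathcal C_r$, $Z^0_{r-1}=\mathcal B_{r-1}$, and
$Z_k^0=\mathcal A_k$ for $k\leq r-2$. In the product cases $Z_k^0=F_k^*$ for
$k<r$, and \eqref{ann} gives
\[
Z_r^0=\mathcal A_r\oplus(\mathcal B_r\otimes U^*)\oplus
(S^rU\otimes\wedge^2U\otimes U^*),
\]
the last summand being absent for $\Cs$. The lemma follows in each case.
\end{proof}

\begin{proposition}\label{constraints}
If $\LL\in C^\infty(J^rE)$ is invariant, then $\omega(\LL)$ takes its values in
$\DD^*$, and for every Ehresmann connection $\gamma$,
\begin{equation}\label{key}
\LL^\gamma=\langle P_r,\nu_r\rangle-\LL-\langle\omega(\LL),\Delta^\gamma\rangle .
\end{equation}
\end{proposition}

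\begin{proof}
By Proposition \ref{reduction}(a), $\LL$ is constant along $K_r$. Hence
$\omega_r=P_r\in K_r^0$. The only other condition to be checked is that
$\omega_{r-1}=P_{r-1}-\dv P_r$ lies in $Z^0_{r-1}$ when $E=M$.

The subbundle $K_r^0$ comes from a $Gl(n,\mathbb R)$-submodule, so it is preserved
by covariant differentiation. Thus $\dv P_r\in\partial K_r^0=Z_{r-1}^0$, by Lemma
\ref{algebra}.

To deal with $P_{r-1}$, work in normal coordinates at $x$. There
$g=g(0)+O(|v|^2)$, and the Christoffel symbols are $O(|v|)$. Let $X=u^i\partial_i$,
with $u^i$ homogeneous of degree $r$. Then
\[
h=L_Xg=q+O(|v|^{r+1}),\qquad q=(\partial_iu_j+\partial_ju_i)\in K_{r-1},
\]
and every element of $K_{r-1}$ arises in this way. By induction on $k$, we have
$\nabla^kh=\partial^kq+O(|v|^{r+1-k})$ for $k\leq r$. Consequently
$\nabla^{(r-1)}h(x)=q$, and $\nabla^{(k)}h(x)=0$ for all other $k\leq r$. The flow
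$f_t$ of $X$ fixes $x$, so $\LL(j^r_xf_t^*g)$ is independent of $t$. By
\eqref{variation} this gives $\langle P_{r-1},q\rangle=0$. Therefore
$P_{r-1}\in K^0_{r-1}\subset Z^0_{r-1}$.

Formula \eqref{key} now follows from \eqref{Ham2} and \eqref{defect}.
\end{proof}

We show next that the momenta satisfy no further linear constraints. For this it
is enough to use the powers of the invariant Lagrangian
\[
\II=\tfrac12\,g(\nu_r,\nu_r)\in C^\infty(J^rE).
\]

\begin{proposition}\label{span}
Let $z\in J_x^{r-1}E$. As $\tilde z$ runs over the points of $J^{2r-1}E$ above $z$
and $m$ runs from $1$ to $r$, the vectors $\omega(\II^m)(\tilde z)$ span
$\DD_x^*$.
\end{proposition}

\begin{proof}
Let $S\subset\DD_x^*$ be their span. Constants have zero momenta, so $S$ contains
the momenta above $z$ of every polynomial in $\II$ of degree at most $r$. Fix an
integer $j$ with $0\leq j\leq r-1$, a non-zero $w\in K_r^0$ over $x$, and a
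covector $\xi\in T_x^*N$.

We first choose a suitable section. Lemma \ref{split} and Proposition
\ref{reduction}(a) give $P_r(\II)=\nu_r^\flat$. They also show that there is a
point $z'\in J^rE$ above $z$ with $P_r(\II)(z')=w$. Let $s$ be a section with
$j_x^rs=z'$. Adding $u\in F_{r+1}$ to $j_x^{r+1}s$ changes $d(\II\circ j^rs)_x$ by
the covector
\[
v\longmapsto\langle w,\iota_vu\rangle=\langle v\cdot w,u\rangle ,
\]
where $v\cdot w\in F_{r+1}^*$ is the polynomial $\zeta(v)w(\zeta)$. Since
$w\neq0$, the map $v\mapsto v\cdot w$ is injective, and so its transpose
$F_{r+1}\to T^*_xN$ is onto. We may therefore choose $s$ so that
$d(\II\circ j^rs)_x=\xi$.

Now let $c=\II(z')$ and $\varphi=\II\circ j^rs-c$, so that $\varphi(x)=0$ and
$d\varphi_x=\xi$. Consider
\[
\LL=\frac{(\II-c)^{j+1}}{(j+1)!}.
\]
Along $s$ we have $P_k(\LL)=\varphi^jP_k(\II)/j!$ for all $k$. Hence the terms of
\eqref{momenta} with $l<j$ vanish at $x$. In a term with $l=j$, all the
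derivatives must fall on $\varphi^j$. It follows that, at $j_x^{2r-1}s$,
\[
\omega_k(\LL)=0\quad(k>r-j),\qquad\omega_{r-j}(\LL)=(-1)^j\iota_\xi^{\,j}w .
\]

By polarization in $\xi$, the tensors $\iota_\xi^{\,j}w$ span $\partial^jK_r^0$,
which equals $Z_{r-j}^0$ by Lemma \ref{algebra}. So, for each $k=r-j$, the space
$S\cap(Z_1^0\oplus\dots\oplus Z_k^0)$ projects onto $Z_k^0$. Induction on $k$
gives $S=\DD_x^*$.
\end{proof}

\subsection{Solution to the problem (P$_r$)}

Two Ehresmann connections will be called \emph{equivalent} if they give the same
covariant Hamiltonian for each invariant Lagrangian on $J^rE$.

\begin{theorem}\label{main}
For an Ehresmann connection $\gamma$ on $J^{r-1}E\to N$, the following conditions
are equivalent.
\begin{enumerate}
\item[(i)] The connection $\gamma$ is a solution of \emph{(P$_r$)}.
\item[(ii)] The covariant Hamiltonians of $\II,\II^2,\dots,\II^r$ are invariant.
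\item[(iii)] $\Delta^\gamma=\Phi(\nu_0,\dots,\nu_{r-1})$ for a smooth
$G$-equivariant map
\[
\Phi\colon\mathbf W_0\oplus\dots\oplus\mathbf W_{r-1}\to\mathbf D ,
\]
where $\mathbf D$ is the standard fibre of $\DD$.
\end{enumerate}
Two connections are equivalent if and only if they have the same defect. Every
$\Phi$ as in \emph{(iii)} occurs, and the connections having this defect are the
sections of an affine bundle over $J^{r-1}E$. Hence $\gamma\mapsto\Phi$ induces a
bijection from the equivalence classes of solutions onto
$C^\infty(\mathbf W_0\oplus\dots\oplus\mathbf W_{r-1},\mathbf D)^G$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If (iii) holds and $\LL$ is invariant, then every term
on the right of \eqref{key} is invariant. So (iii) implies (i).

Assume (ii). By \eqref{key}, the functions
$\langle\omega(\II^m),\Delta^\gamma\rangle$ are invariant for $1\leq m\leq r$. Let
$f$ be an orientation-preserving local diffeomorphism, and let $z\in J^{r-1}E$ lie
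over its domain. As $\omega(\II^m)$ is invariant, we obtain
\[
\bigl\langle\omega(\II^m)(\tilde z),\,
f^{-1}\cdot\Delta^\gamma(f\cdot z)-\Delta^\gamma(z)\bigr\rangle=0
\]
for all $\tilde z$ above $z$. The second argument depends on $z$ only, so it
vanishes by Proposition \ref{span}. Thus $\Delta^\gamma$ is invariant, and
Proposition \ref{reduction}(b) gives (iii).

For two connections, \eqref{key} gives
$\LL^\gamma-\LL^{\gamma'}=\langle\omega(\LL),\Delta^{\gamma'}-\Delta^\gamma\rangle$.
The criterion for equivalence follows from this and Proposition \ref{span}.

Finally, fix any Ehresmann connection $\gamma$. All the others have the form
$\gamma+t$, where $t$ is a section of $\bigoplus_{k=1}^rT^*N\otimes F_{k-1}$ over
$J^{r-1}E$. We have $\Delta^{\gamma+t}=\Delta^\gamma-\beta(t)$, where $\beta$
symmetrizes each component and reduces it modulo $Z_k$. Since $\beta$ is an
epimorphism of vector bundles, it has a right inverse. So every defect is
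attained, and the connections attaining it are the sections of an affine bundle
modelled on $\ker\beta$.
\end{proof}

A section $\chi\colon J^{r-1}E\to J^rE$ defines an Ehresmann connection: if
$\chi(z)=j_x^rs$, the horizontal space at $z$ is the tangent space to the image of
$j^{r-1}s$. Such connections are called \emph{holonomic}. For $r=1$ every
connection is holonomic.

\begin{corollary}\label{holonomic}
The holonomic solutions of \emph{(P$_r$)} are exactly the sections $\chi$ of the
affine subbundles
\[
\mathcal H_\Phi=\{\nu_r=\Phi(\nu_0,\dots,\nu_{r-1})\}\subset J^rE ,
\]
where $\Phi$ is a smooth $G$-equivariant map into $\mathbf W_r$. These subbundles
are modelled on $K_r$, and their sections give Hamiltonians of order at most $r$.
Any invariant subset of $J^rE$ that contains the image of one section of
$\mathcal H_\Phi$ contains all of $\mathcal H_\Phi$.
\end{corollary}

\begin{proof}
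At a point $z'\in J^rE$ above $z$, the value of $\gamma-\theta^r$ is
$z'-\chi(z)\in F_r$. Hence
\begin{equation}\label{holHam}
\Delta^\gamma=(0,\dots,0,\nu_r\circ\chi),\qquad
\LL^\gamma(z')=\langle P_r(z'),z'-\chi(z)\rangle-\LL(z').
\end{equation}
Now apply Theorem \ref{main}. By Proposition \ref{reduction}(a), the fibres of
$\mathcal H_\Phi$ are cosets of $K_r$, and each of them lies in a single orbit.
\end{proof}

In \cite{MR} a class of solutions is sought that is as small as possible. By the
last assertion, the class of sections of $\mathcal H_\Phi$ cannot be made smaller
by any invariant pointwise condition without becoming empty. Note also that
\eqref{holHam} involves only $P_r$. So Corollary \ref{holonomic} does not depend
on the auxiliary connection used in the Legendre form, even when $r\geq3$.

\begin{remark}\label{O}
One may ask the functions $\LL$ and $\LL^\gamma$ to be invariant under all local
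diffeomorphisms, including those that reverse orientation. The Lagrangian $\II$
has this invariance, so the same proofs apply with $G=O(n^+,n^-)$.
\end{remark}

\begin{remark}
Suppose $r\geq2$ in the product cases, or $r\geq3$ if $E=M$. Then
$W_{r-1}\neq0$, and $W_{r-1}\cap Z_{r-1}=0$ because $Z_{r-1}\subset K_{r-1}$. The
defects $\psi\bigl(g(\nu_{r-1},\nu_{r-1})\bigr)[\nu_{r-1}]$, with
$\psi\in C^\infty(\mathbb R)$, show that the space of classes of solutions is
infinite-dimensional. The three remaining cases are described in the next two
sections.
\end{remark}

\section{The first-order formalism}

\subsection{The three tensors of an Ehresmann connection}

Let $(x^i,y_{ij},A^i_{jk})$ be the induced coordinates on $E=M\times_NC$, with the
convention $\nabla^\Gamma_{\partial_j}\partial_k=\Gamma^i_{jk}\partial_i$. The
torsion is $T^i_{jk}=A^i_{jk}-A^i_{kj}$. As in \cite{MR}, write
\[
\gamma=\sum_{i\leq j}(dy_{ij}+\gamma_{ijk}dx^k)\otimes\frac{\partial}{\partial y_{ij}}
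+(dA^i_{jk}+\gamma^i_{jkl}dx^l)\otimes\frac{\partial}{\partial A^i_{jk}},
\qquad\gamma_{ijk}=\gamma_{jik}.
\]
The corresponding section $\chi\colon E\to J^1E$ is given by
$y_{ij,k}=-\gamma_{ijk}$ and $A^i_{jk,l}=-\gamma^i_{jkl}$. Evaluating
$\nabla^\Gamma g$, the curvature of $\Gamma$, and $\nabla^\Gamma T$ on $\chi$, we
obtain three tensors on $E$:
\begin{align*}
(Q^\gamma)_{ijk}&=-\gamma_{ijk}-A^m_{ki}y_{mj}-A^m_{kj}y_{im},\\
(R^\gamma)^i_{jkl}&=\gamma^i_{jlk}-\gamma^i_{klj}
+A^i_{jm}A^m_{kl}-A^i_{km}A^m_{jl},\\
(S^\gamma)^i_{jkl}&=\gamma^i_{kjl}-\gamma^i_{jkl}
+A^i_{lm}T^m_{jk}-A^m_{lj}T^i_{mk}-A^m_{lk}T^i_{jm}.
\end{align*}
The first is symmetric in $i,j$, and the other two are skew-symmetric in $j,k$.
Let $\mathfrak S$ denote the cyclic sum over $j,k,l$, and put
\[
J(T)^i_{jkl}=\mathfrak S\,T^m_{jk}T^i_{ml}.
\]
The first Bianchi identity \cite[III, Theorem 5.3]{KN} involves only the $1$-jet
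of $\Gamma$. It therefore gives
\begin{equation}\label{Bianchi}
\mathfrak SR^\gamma=\mathfrak SS^\gamma+J(T).
\end{equation}

\subsection{Connections with torsion}

\begin{theorem}\label{first}
An Ehresmann connection $\gamma$ on $M\times_NC$ solves \emph{(P$_1$)} if and only
if, in oriented orthonormal frames, $Q^\gamma$, $R^\gamma$ and $S^\gamma$ are
smooth $G$-equivariant functions of the torsion alone.

Every triple of such functions that has the above symmetries and satisfies
\eqref{Bianchi} comes from a solution. This solution is unique up to the addition
of an arbitrary section of $p^*(S^3T^*N\otimes TN)$ to $(\gamma^i_{jkl})$.
\end{theorem}

\begin{proof}
The map $\Psi=(\nabla^\Gamma g,R,\nabla^\Gamma T)$ on $J^1E$ is invariant. It is
affine on the fibres over $E$, with linear part
\[
(h,u)\longmapsto\bigl(h_{ij,k},\ u^i_{kl,j}-u^i_{jl,k},\
u^i_{jk,l}-u^i_{kj,l}\bigr).
\]
Two distinct transpositions generate the symmetric group on three letters, so the
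kernel of this map is $K_1=S^3T^*N\otimes TN$.

The image of $\Psi$ lies in the affine subbundle defined by the Bianchi identity,
which consists of $n\binom n3$ independent equations. The last two components of
$\Psi$ have rank $n^4-n\binom{n+2}{3}$, and
\[
n^4-n\tbinom{n+2}{3}=2n^2\tbinom n2-n\tbinom n3 .
\]
So $\Psi$ induces an equivariant isomorphism of $J^1E/K_1$ onto that subbundle.

By Proposition \ref{reduction}(a), $\nu_1$ induces an equivariant isomorphism of
$J^1E/K_1$ onto $p^*W_1$. Hence $\Delta^\gamma=\nu_1\circ\chi$ is invariant if and
only if $\Psi\circ\chi$ is. Since $\nu_0=T/2$, the statement follows from Theorem
\ref{main} and Proposition \ref{reduction}(b).
\end{proof}

By \cite[Proposition 3.4]{MR}, the condition $(C_M)$ is the equation $Q^\gamma=0$.
The condition $(C_C)$ requires the $\gamma^i_{jkl}$ to be functions on $C$ and to
satisfy the two equations of \cite[Proposition 3.5]{MR}, namely
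\begin{align*}
\gamma^h_{str}-\gamma^h_{rts}&=A^h_{rm}A^m_{st}-A^h_{sm}A^m_{rt},\\
\gamma^h_{rst}-\gamma^h_{srt}&=A^h_{tm}T^m_{rs}+A^m_{ts}T^h_{mr}+A^m_{tr}T^h_{sm}.
\end{align*}
These say that $R^\gamma=0$ and $S^\gamma=0$. Let $R_1$ be the tensor of constant
curvature one, $(R_1)^i_{jkl}=\delta^i_jy_{kl}-\delta^i_ky_{jl}$.

\begin{corollary}\label{repair}
If $n\geq3$, no Ehresmann connection on $M\times_NC$ satisfies $(C_C)$. On the
other hand, for every $n\geq2$ and every $\psi\in C^\infty(\mathbb R)$ there are
connections with
\begin{equation}\label{corrected}
Q^\gamma=0,\qquad S^\gamma=0,\qquad
R^\gamma=\tfrac13J(T)+\psi\bigl(g(T,T)\bigr)R_1 ,
\end{equation}
and all of them solve \emph{(P$_1$)}.
\end{corollary}

\begin{proof}
If $R^\gamma=0$ and $S^\gamma=0$, then \eqref{Bianchi} forces $J(T)=0$ at every
point of $C$. Suppose $n\geq3$. Take the torsion with $T(e_1,e_2)=e_2$,
$T(e_2,e_3)=e_1$, and $T(e_i,e_j)=0$ for all other $i<j$. It has
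$J(T)(e_1,e_2,e_3)=e_1\neq0$, a contradiction.

For the second part, $J(T)$ is totally skew-symmetric in its covariant indices,
and $\mathfrak SR_1=0$. So \eqref{corrected} satisfies \eqref{Bianchi}, and
Theorem \ref{first} applies.
\end{proof}

\begin{remark}
The existence assertion of \cite[Theorem 3.7]{MR} thus fails for $n\geq3$. Its
proof computes the difference of two solutions of $(C_C)$, but does not produce
one. The obstruction $J(T)$ vanishes if $n=2$, and also on $\Cs$. In both cases,
\eqref{corrected} with $\psi=0$ reduces to the equations of \cite{MR}.
\end{remark}

\subsection{Symmetric connections}

We use the first fundamental theorem for the special orthogonal group \cite{Weyl}:
the $G$-invariant covariant tensors are spanned, up to permutation of indices, by
products of copies of $g$ and at most one copy of $\mathbf v$. This holds in any
signature, by complexification.

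\begin{theorem}\label{firstsym}
An Ehresmann connection $\gamma$ on $M\times_N\Cs$ solves \emph{(P$_1$)} if and
only if $Q^\gamma=0$ and
\[
R^\gamma=\begin{cases}
\kappa R_1,&n\geq3,\\
\kappa R_1+\mu\,\mathbf v\otimes\mathrm{Id},&n=2,
\end{cases}
\]
for real constants $\kappa$ and $\mu$. All values of the constants occur, and they
determine $\gamma$ up to a section of $p^*(S^3T^*N\otimes TN)$.
\end{theorem}

\begin{proof}
The bundle $J^1\Cs$ is defined inside $J^1C$ by $T=0$ and $\nabla^\Gamma T=0$. So
the proof of Theorem \ref{first} applies, with $T=0$ and $S^\gamma=0$. Now
$W_0=0$. The condition is therefore that $Q^\gamma$ and $R^\gamma$ be fixed
$G$-invariant tensors, with $\mathfrak SR^\gamma=0$.

Non-zero invariant tensors of rank three exist only for $n=3$, and they are
multiples of $\mathbf v$. As $Q^\gamma$ is symmetric in two indices, it vanishes.

If $n\geq3$, the invariant tensors of rank four that are skew-symmetric in the
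first two indices are spanned by $R_1$ and, when $n=4$, by $\mathbf v$. The
equation $\mathfrak SR^\gamma=0$ excludes $\mathbf v$. If $n=2$, that equation is
empty, and $R^\gamma=\mathbf v\otimes B$ for an invariant endomorphism $B$. Such
endomorphisms form a plane, so $R^\gamma$ is a combination of the independent
tensors $R_1$ and $\mathbf v\otimes\mathrm{Id}$.
\end{proof}

In the setting of Remark \ref{O}, the constant $\mu$ must be zero.

\section{The second-order formalism}

Let $E=M$ and $r=2$. A connection on $J^1M\to N$ has the local form
\[
\gamma=\sum_{a\leq b}\Bigl((dy_{ab}+\gamma_{abi}dx^i)\otimes
\frac{\partial}{\partial y_{ab}}
+(dy_{ab,j}+\gamma_{abji}dx^i)\otimes\frac{\partial}{\partial y_{ab,j}}\Bigr),
\]
with coefficients extended symmetrically in $a,b$. Let $\Gamma^m_{ab}$ be the
Levi-Civita symbols, regarded as functions on $J^1M$. Put
\[
s_{abi}=\gamma_{abi}+y_{ab,i},
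\]
and let $t_{ab,ji}$ be the part of
\[
-\gamma_{abji}+\Gamma^m_{ja}s_{mbi}+\Gamma^m_{jb}s_{ami}
\]
that is symmetric in $j,i$.

We use the classical fact that $\nu_2$ and the Riemann tensor $R$ correspond under
a linear isomorphism of $W_2$ onto the algebraic curvature tensors \cite{Epstein}.
Here $W_0=W_1=0$, so the invariant Lagrangians on $J^2M$ are the functions
$\ell(R)$ with $\ell$ smooth and $G$-invariant.

\begin{theorem}\label{second}
The connection $\gamma$ solves \emph{(P$_2$)} on $M$ if and only if $s_{abi}$ is
totally symmetric and there is a constant $\kappa\in\mathbb R$ such that
\begin{multline}\label{curv}
\tfrac12(t_{ad,bc}+t_{bc,ad}-t_{ac,bd}-t_{bd,ac})
+y_{mq}(\Gamma^m_{bc}\Gamma^q_{ad}-\Gamma^m_{bd}\Gamma^q_{ac})\\
=\kappa(y_{ac}y_{bd}-y_{ad}y_{bc}).
\end{multline}
Every $\kappa$ occurs. For such a connection, the covariant Hamiltonian of
$\LL=\ell(R)$ is defined on $J^2M$ and equals
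\begin{equation}\label{Ham3}
\LL^\gamma=d\ell_R(R-\kappa R_1)-\ell(R).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{vertical}, we have $\sigma_1^\gamma=s$ and
$(\sigma_2^\gamma)_{ab,ji}=y_{ab,ji}-t_{ab,ji}$. By Proposition
\ref{reduction}(a), the second component of $\Delta^\gamma$ at $z\in J^2M$ is
$\nu_2(z-\sigma_2^\gamma(z))$. This is the normal tensor of the $2$-jet with
coordinates $(y_{ab},y_{ab,j},t_{ab,ji})$, and the Riemann tensor of that jet is
the left-hand side of \eqref{curv}.

Since $W_0=W_1=0$, Theorem \ref{main} says that $\gamma$ is a solution exactly
when $\Delta^\gamma$ is a fixed $G$-invariant element of $\mathbf D$, and that all
such elements occur. The module $\mathbf F_1/\mathbf Z_1$ is isomorphic to a
direct summand of $\mathbf F_1$. By the proof of Theorem \ref{firstsym}, it has no
non-zero invariant. The same proof shows that the invariant algebraic curvature
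tensors are the multiples of $R_1$ if $n\geq3$; for $n=2$, every algebraic
curvature tensor is such a multiple. This gives the two conditions. Formula
\eqref{Ham3} is then \eqref{key}, because the first component of the defect
vanishes.
\end{proof}

\begin{remark}
The connections of \cite[Theorem 4.5]{MR} have $s=0$ and $\kappa=0$. The first
equality is \cite[Lemma 4.2]{MR}. For the second, use normal coordinates at a
point. There $(C_C)$ makes $\gamma^m_{jkl}$ totally symmetric in its lower
indices. The formulas in the proof of \cite[Theorem 4.1]{MR} become
$\gamma_{abji}=\gamma^m_{bji}y_{ma}+\gamma^m_{aji}y_{mb}$. This tensor lies in
$K_2$, so the left-hand side of \eqref{curv} vanishes.
\end{remark}

\section{Palatini and Einstein-Hilbert Lagrangians}

The Palatini Lagrangian $\LL_P=y^{kl}R^j_{jkl}$ is affine in the first
derivatives. By \eqref{holHam}, for every first-order connection,
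\[
\LL_P^\gamma=-\LL_P\circ\chi=-y^{kl}(R^\gamma)^j_{jkl}.
\]
On $M\times_NC$ this vanishes for the connections \eqref{corrected} with $\psi=0$,
because $J(T)$ is skew-symmetric in $k,l$. The vanishing found in \cite{MR} for
symmetric connections thus extends to connections with torsion.

On $M\times_N\Cs$, the solutions in Theorem \ref{firstsym} give
\[
\LL_P^\gamma=-n(n-1)\kappa .
\]
This yields a variational characterization of the conditions of \cite{MR}.

\begin{corollary}
Let $n\geq3$. An Ehresmann connection on $M\times_N\Cs$ satisfies $(C_M)$ and the
equations of $(C_C)$ if and only if it solves \emph{(P$_1$)} and
$\LL_P^\gamma=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{firstsym} and the preceding formula, both statements are
equivalent to $Q^\gamma=0$ and $R^\gamma=0$.
\end{proof}

Finally, let $\LL_{EH}$ be the scalar curvature, as a function on $J^2M$, and let
$f\in C^\infty(\mathbb R)$. For any solution of (P$_2$), formula \eqref{Ham3}
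gives
\[
f(\LL_{EH})^\gamma=f'(\LL_{EH})\bigl(\LL_{EH}-n(n-1)\kappa\bigr)-f(\LL_{EH}).
\]
The case $\kappa=0$ is the formula obtained in \cite{MR}. With a cosmological
constant $\lambda$, we find $(\LL_{EH}-2\lambda)^\gamma=2\lambda-n(n-1)\kappa$.
This vanishes for exactly one equivalence class of solutions, and that class
contains the connections of \cite{MR} only when $\lambda=0$.

\end{document}
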